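\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\D{\mathbb{D}}\def\K{\mathbb{K}}
\def\cO{\mathcal{O}}\def\cT{\mathcal{T}}\def\cX{\mathcal{X}}\def\cC{\mathcal{C}}\def\cS{\mathcal{S}}
\def\fX{\mathfrak{X}}\def\fD{\mathfrak{D}}
\def\De{\Delta}\def\Ga{\Gamma}\def\ep{\epsilon}\def\di{\partial}\def\smin{\setminus}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1.}}

\title[Fast vanishing loops in any dimension]{Fast vanishing loops in hypersurface germs of any dimension\\ (and the failure of the criterion in codimension two)}
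\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\setcounter{tocdepth}{1}

\begin{abstract}
Kerner and Mendes detect the fast loops of a complex surface germ by numerical inequalities attached to the discriminant of a convenient covering. We prove that these inequalities, one for each component of the tangent cone of the discriminant, give a necessary and sufficient criterion for reduced hypersurface germs of every dimension, with arbitrary singularities. Equivalently, a hypersurface germ has a fast loop iff its generic surface section has one. More generally, the covering data determine the lowest dimension of a fast vanishing sphere.

The restriction on the codimension is sharp. In each dimension $n\ge3$ some isolated complete intersection of codimension two satisfies all the inequalities and has a fast loop. For arbitrary three-dimensional germs the existence of a fast loop is algorithmically undecidable.
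\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
Let $X\subset(\C^N,o)$ be a complex-analytic germ. Topologically it is the cone over its link. It is called inner metrically conical (IMC) if it is also bi-Lipschitz equivalent to this cone, for the metrics given by lengths of paths. The basic obstruction is a \emph{fast loop}: a family of loops in $Link_t[X]$, of diameter $o(t)$, which bounds no family of discs of diameter $o(t)$.

The first non-IMC complex germs are due to Birbrair and Fernandes \cite{BF}. Since then the surface case has been worked out in detail. A normal surface germ is IMC iff it has no fast loops, and this can be read from a resolution, \cite{BNP}. The inner classification of surfaces with non-isolated singularities is given in \cite{Cherik}. Kerner and Mendes \cite[Theorem 3.2]{KM} found a criterion that needs no resolution. They present a reduced surface germ as a ramified covering of $(\C^2,o)$, and express the absence of fast loops by one inequality for each tangent line of the discriminant.

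Much less is known in dimension $n\ge3$. There are general theories of fast-contracting cycles, e.g. \cite{BFG}, \cite{FHP}. Such cycles were constructed on $A_k$-singularities in \cite{BFGO}, and on perturbations of weighted-homogeneous germs in \cite{KM2}. The discriminantal conditions of \cite[\S3.4]{KM} are stated only as sufficient ones, and they need a correction, see Remark \ref{Rem.Correction}.

We extend the necessary and sufficient criterion to hypersurfaces of all dimensions, and show that it does not extend to higher codimension.

\subsection{The criteria for fast loops and fast spheres}
\subsubsection{}
Let $X$ be reduced, of pure dimension $n\ge2$ and multiplicity $p$. Take a convenient covering $\pi:X\to(\C^n,o)$, with the discriminant $\De$. Let $\{\De_i\}$ be the components of codimension one of $\De$, and let $\{D_k\}$ be those of $\P T_\De\subset\P^{n-1}$. Denote by $q_i$ the total ramification index over $\De_i$, and by $m_{k,i}$ the multiplicity of $D_k$ in $\P T_{\De_i}$. Let $r_k$ be the number of connected components of $X$ over a thin sector around a generic direction of $D_k$. (See \S\ref{Sec.Data}.) Consider the inequalities
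\begin{equation}\label{Eq.Main}
p>r_k-1+\sum_i q_i\cdot m_{k,i}.
\end{equation}

\noindent{\bf Theorem \ref{Thm.Loops}.} {\em A reduced hypersurface germ $X\subset(\C^{n+1},o)$ has no fast loops iff \eqref{Eq.Main} holds for every $k$, iff its generic surface section has no fast loops.}

\smallskip

For $n=2$ this is the criterion of \cite{KM}. The germ $X$ may be reducible or non-normal, and its tangent cone may be non-reduced. The difficult direction is the sufficiency of \eqref{Eq.Main}. These inequalities concern only the generic points of $\P T_\De$, while a fast loop could be tangent to a very special direction.

The covering data define a constructible function $\mu:\P^{n-1}\to\mathbb Z$, see \eqref{Eq.mu}. Its generic value on $D_k$ is $r_k-p+\sum_iq_im_{k,i}$. Its other values detect fast spheres of higher dimensions.

\smallskip
\noindent{\bf Theorem \ref{Thm.Spheres}.} {\em A reduced hypersurface germ has no fast spheres iff $\mu\equiv0$. Otherwise the lowest dimension of a fast sphere equals the codimension of $\{\mu\neq0\}\subset\P^{n-1}$.}

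\subsubsection{}
In any codimension, a violation of \eqref{Eq.Main} gives a fast loop. For surfaces the converse also holds in any codimension, so one could expect this for all $n$, at least for complete intersections. This is false.

\smallskip
\noindent{\bf Theorem \ref{Thm.Codim2}.} {\em For each $n\ge3$ there is an $n$-dimensional isolated complete intersection singularity in $(\C^{n+2},o)$ that satisfies all the inequalities \eqref{Eq.Main} and has a fast loop.}

\smallskip

For arbitrary germs no other computable condition can replace \eqref{Eq.Main}.

\smallskip
\noindent{\bf Proposition \ref{Thm.Undecidable}.} {\em No algorithm decides whether a three-dimensional germ, given by polynomial equations over $\mathbb Q$, has a fast loop.}

\smallskip

We do not compute the vanishing rates. Nor do we address whether the absence of fast spheres implies the IMC property.

\subsection{The structure of the paper}
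\begin{enumerate}[\S1]\setcounter{enumi}{1}
\item contains the tools.
\begin{itemize}
\item \S\ref{Sec.Milnor} and \S\ref{Sec.Lefschetz} bound the connectivity of Milnor fibres on a space defined by few equations. Lemma \ref{Lem.Lefschetz} is a variant of the theorems of Hamm \cite{Hamm71} and Kato--Matsumoto \cite{KaMa}. For connectedness see also \cite{Greuel}.
\item \S\ref{Sec.Mv} and \S\ref{Sec.Fast} attach a Milnor fibre $M_v$ to each $v\in\P^{n-1}$, and relate fast spheres to its homotopy groups. For surfaces this is the first step of the proof in \cite{KM}. See also \cite{BFG}.
\item \S\ref{Sec.Towers} separates the sheets of a hypersurface along the exceptional divisor, adding one equation for each new variable. This is a version with parameters of the approximate roots of Abhyankar--Moh \cite{AM} and the key polynomials of MacLane \cite{MacLane}.
\end{itemize}
\item proves the criteria. The main observation is that \eqref{Eq.Main} forces the irreducibility needed for approximate roots to work. Then come examples, an application to tangent cones, and the counterexamples in higher codimension.
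\end{enumerate}

\subsection{Notations and conventions}
\begin{enumerate}[\bf i.]
\item $X\subset(\C^N,o)$ denotes a small representative of a reduced complex-analytic germ of pure dimension $n\ge2$ and multiplicity $p$. Its tangent cone is $T_X$. The lowest order form of a power series $g$ is $l.t.(g)$.
\item A linear projection $\pi:\C^N\to\C^n$ is \emph{convenient} if $T_X\cap\ker\pi=\{o\}$. Then $X\to(\C^n,o)$ is a ramified covering of degree $p$. The discriminant $\De$ is the reduced image of the set where this covering is not a local isomorphism.
\item An $l$-connected space, $l\ge0$, is non-empty. Dimensions of analytic sets are complex. A subanalytic map is assumed to have a bounded subanalytic graph.
\end{enumerate}

\section{Preparations}
\subsection{Milnor fibres on singular spaces}\label{Sec.Milnor}
Let $W$ be an analytic subset of an open set in an affine space, and let $s$ be a holomorphic function on it. Put $W_0=W\cap V(s)$ and $W_+=W\cap s^{-1}(\R_{\ge0})$. The Milnor fibre at $y\in W_0$ is
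\[
F(W,y)=W\cap B_\ep(y)\cap\{s=\eta\},\qquad 0<\eta\ll\ep\ll1.
\]
Its intersection with the sphere $\di B_\ep(y)$ is denoted by $\di F$. We use four classical facts.

\begin{enumerate}[\bf(F1)]
\item (\cite{Le}, \cite{Durfee}) The pair $(F,\di F)$ is the fibre of a locally trivial fibration over $0<|s|\le\eta$. The boundary of the tube $W\cap B_\ep(y)\cap\{|s|\le\eta\}$ is homotopy equivalent to the link of $(W,y)$. The balls can be replaced by the sublevel sets of any continuous subanalytic function $\ge0$ that vanishes only at $y$.

Moreover, $F(W,y)$ is homotopy equivalent to the complement of $W_0$ in a small conical neighborhood of $y$ in $W_+$. Thus its homotopy type is a topological invariant of the germ of $(W_+,W_0)$ at $y$. If $W'\to W$ is finite, and bijective over $s\neq0$, then $F(W,y)$ is the disjoint union of the $F(W',y')$, for $y'$ over $y$.

\item (\cite{Hironaka}, \cite{Mather}) There is a complex Whitney stratification of $(W,W_0)$ satisfying Thom's condition for $s$. The homotopy type of $F(W,y)$ is constant along each (connected) stratum. If a submanifold $H\ni y$ is transverse to the stratum of $y$, then $(W,y)$ is homeomorphic to the product of $(W\cap H,y)$ with a ball, preserving $s$ and the strata. In particular, the irreducible components of the two Milnor fibres correspond to each other.

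\item (\cite{Hamm83}) A Stein space of dimension $c$ is obtained from any closed analytic subset, up to homotopy, by attaching cells of dimension $\le c$.

\item (\cite{Hamm71}, \cite[Part II]{GM}, \cite{HL}) Let $Z$ be the zero set of $c$ holomorphic functions near a closed ball $B\subset\C^{k+c}$. The link of $Z$ at any point is $(k-2)$-connected. If $\di B$ is transverse to the strata of $Z$, then the pair $(Z\cap B,Z\cap\di B)$ is $(k-1)$-connected.
\end{enumerate}

The last assertion is stratified Morse theory for a perturbation of $-\|x\|^2$. On a stratum of dimension $j$ the index is at least $j$, and the complex link is $(k-j-2)$-connected. Note that (F4) involves only the number of equations: $Z$ need not be reduced or pure-dimensional.

\subsection{A Lefschetz-type lemma}\label{Sec.Lefschetz}
\begin{Lemma}\label{Lem.Lefschetz}
Let $W$ be the zero set of $c$ holomorphic functions on an open subset of $\C^{d+c+1}$, and let $l\ge0$. The set of points $y\in W_0$ for which $F(W,y)$ is not $l$-connected is either empty or of dimension at least $d-l$.
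\end{Lemma}
\begin{proof}
This set is a union of strata. Suppose it is non-empty and of dimension $b<d-l$. Pass to a normal slice at a point $y$ of one of its $b$-dimensional strata. This replaces $d$ by $d-b$. So, by (F2), we can assume that $d\ge l+1$ and that the Milnor fibres at all the points of $W_0\smin y$ are $l$-connected. We prove that $F=F(W,y)$ is $l$-connected, which is a contradiction.

The boundary of the Milnor tube is $T\cup E$, where
\[
T=W\cap\di B_\ep\cap\{|s|\le\eta\},\qquad E=W\cap B_\ep\cap\{|s|=\eta\}.
\]
It is $(d-1)$-connected, by (F1) and (F4). It is obtained from $T\cup F$ by attaching $F\times[0,1]$ along $(F\times\{0,1\})\cup(\di F\times[0,1])$. The pair $(F,\di F)$ is $(d-1)$-connected, by (F4). Thus, up to homotopy, only cells of dimension $\ge d+1$ are attached. Hence $T\cup F$ is $(d-1)$-connected, and in particular $l$-connected. As $T\cap F=\di F$, it remains to show that the inclusion $\di F\subset T$ is $(l+1)$-connected.

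Put $T_+=T\cap W_+$ and $T_0=T\cap W_0$. For small $\eta$ both $T$ and $T_+$ deformation-retract to $T_0$, while $T_+\smin T_0$ deformation-retracts to $\di F$. So we consider the inclusion $T_+\smin T_0\subset T_+$.

By the conic structure at $y$, the germ of $(W_+,W_0)$ at a point of $T_0$ is the product of the germ of $(T_+,T_0)$ with an interval. Therefore the local complements of $T_0$ in $T_+$ are $l$-connected, by (F1). Triangulate $(T_+,T_0)$. For the open star $St$ of any simplex, the inclusion $St\smin T_0\subset St$ is then $(l+1)$-connected. These stars form a finite open cover, closed under non-empty intersections. By the gluing theorem for $(l+1)$-connected maps, \cite[\S6.7]{tomDieck}, the inclusion $T_+\smin T_0\subset T_+$ is $(l+1)$-connected.
\end{proof}

\subsection{The Milnor fibres of a convenient covering}\label{Sec.Mv}
Put $\cX=X\times_{\C^n}Bl_o\C^n$. Set-theoretically, its exceptional divisor is $\P^{n-1}$. Near the point $v=[1:0:\dots:0]$ use the coordinates $(x_1,\dots,x_n)=(t,tu)$, with $u\in\C^{n-1}$. The Milnor fibre of $t$ on $\cX$ is
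\[
M_v=\pi^{-1}(Ball_v)\subset X,\qquad Ball_v=\{t=\eta,\ \|u\|\le\ep\}\subset\C^n.
\]
By a linear change of coordinates this defines $M_v$ for every $v\in\P^{n-1}$. A \emph{block} of $M_v$ is a non-empty connected union of irreducible components of $M_v$. E.g., the connected components are blocks.

Fix a stratification of $\cX$ as in (F2), such that each component of $\P T_\De$ is a union of strata. Denote by $codim(v)$ the codimension in $\P^{n-1}$ of the stratum of $v$.

\begin{Lemma}\label{Lem.Blocks}
Let $codim(v)=c$. Every block $B\subseteq M_v$ is homotopy equivalent to a CW complex of dimension $\le c$, and the map $H_c(B)\to H_c(M_v)$ is injective.
\end{Lemma}
\begin{proof}
By (F2) we can pass to a normal slice. There the (open) Milnor fibre is Stein, of dimension $c$. Apply (F3) to the pairs $(B,\varnothing)$ and $(M_v,B)$.
\end{proof}

As $\pi$ is convenient, the map $Bl_oX\to\cX$ is finite. It is bijective off the exceptional divisor. Hence $M_v$ is the disjoint union of the Milnor fibres of $Bl_oX$ at the points over $v$. One can also use the deformation to the tangent cone,
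\[
\fD=\overline{\{(t,\xi)\ |\ t\neq0,\ t\xi\in X\}}\subset\C\times\C^N.
\]
Off $\{\xi=0\}$ it is a $\C^*$-bundle over $Bl_oX$. Thus, for a fixed vector $0\ne\hat v\in v$,
\begin{equation}\label{Eq.Deformation}
M_v\simeq\coprod_{\xi\in T_X,\ \pi(\xi)=\hat v}F(\fD,(0,\xi)).
\end{equation}

\subsection{Fast spheres}\label{Sec.Fast}
\begin{Definition}
Let $K$ be a compact connected polyhedron. A \emph{thin family} is a continuous subanalytic family of maps $\gamma_t:K\to Link_t[X]$, $0<t\ll1$, such that $\gamma_t/t$ converges uniformly to a constant vector as $t\to0$. For $l\ge1$, a \emph{fast $l$-sphere} is a thin family on $S^l$ that does not extend to a thin family on the disc $D^{l+1}$. A \emph{fast loop} is a fast $1$-sphere.
\end{Definition}
Thus a fast loop is a horn with no hornic link-homotopy to an arc, as in \cite[\S3]{KM2}. Fast spheres are the homotopical version of the choking horns of \cite{BFGO}.

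\begin{Lemma}\label{Lem.Fast}
$X$ has a fast $l$-sphere iff $\pi_l$ of some connected component of some $M_v$ is non-trivial.
\end{Lemma}
\begin{proof}
Take the real blowup $\hat X=\{(x,\theta)\in X\times S^{2n-1}\ |\ \pi(x)=\|\pi(x)\|\theta\}$, with the function $\rho=\|x\|$. Then $\{\rho>0\}=X\smin o$ and $\{\rho=0\}=S^{2n-1}$.

A continuous subanalytic family $\gamma_t:K\to Link_t[X]$ is thin iff it converges uniformly in $\hat X$ to a point $\theta\in S^{2n-1}$. One direction holds as $T_X\cap\ker\pi=\{o\}$. For the other, the limit set of $\gamma_t/t$ is connected, and it lies in the finite set of unit vectors of $T_X$ over $\R_{>0}\theta$.

Fix $\theta$, and let $v\in\P^{n-1}$ be its class. Triangulate a compact representative of $\hat X$ subanalytically, so that $\rho$ is linear on the simplices and $\theta$ is a vertex, \cite[Chapter 4]{Coste}. Let $St$ be the open star of $\theta$. Near $\theta$, the set $\{\rho>0\}$ is the part of the Milnor fibration of $(\cX,v)$ over a sector. Therefore $St\cap\{\rho>0\}\simeq M_v$.

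Let $C$ be the subcomplex of the link of $\theta$ spanned by the vertices with $\rho>0$. A point of $St\cap\{\rho>0\}$ is uniquely written as $\lambda a+(1-\lambda)c$, with $c\in C$, $\rho(a)=0$ and $0<\lambda<1$. Move $a$ linearly to $\theta$. This deformation preserves $\rho$ and the convergence to $\theta$, and it ends in the cone over $C$. In particular, $C\simeq M_v$.

Thin families in this cone are the same as continuous subanalytic families $g_t:K\to C$, $0<t\le t_0$, with no condition at $t=0$. Such a family is homotopic to the constant one, via $g_{(1-\tau)t+\tau t_0}$. Hence, for $K=S^l$, it extends to the disc iff $g_{t_0}$ is null-homotopic. Finally, homotopy classes and null-homotopies in $C$ have subanalytic representatives, by simplicial approximation.
\end{proof}
A polyhedron with an essential loop contains an embedded essential loop. So it makes no difference whether fast loops are required to be embedded.

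\subsection{Separating the sheets by approximate roots}\label{Sec.Towers}
Let $U\subset\C_s\times\C^d_u$ be a polydisc centered at the origin, and $U_0=U\cap V(s)$. Put $R=\cO(U)$ and $\cO=\cO(U_0)$. Let $\Ga_0\subset U_0$ be a proper analytic subset. Denote by $\K$ the field of meromorphic functions on the universal cover of $U_0\smin\Ga_0$, and by $G$ the deck group. Thus $R\subset\K[[s]]$. Take a finite set of monic polynomials $\{f_i\}_{i\in I}\subset R[z]$ satisfying:
\begin{equation}\label{Eq.Transitive}
\begin{array}{c}
\prod f_i\text{ splits over }\K[[s]]\text{ into distinct linear factors,}\\
\text{and $G$ acts transitively on the roots of each }f_i.
\end{array}
\end{equation}

Fix $m_*\ge1$ such that all the roots are distinct modulo $s^{m_*}$. Define a rooted tree $\cT$. Its vertices of level $m=0,\dots,m_*$ are the $G$-orbits of the roots truncated modulo $s^m$. The edges are given by truncation. There is one vertex $\nu_0$ of level $0$, and the leaves are the elements of $I$. Assign a variable $w_\nu$ to each vertex, with $w_{\nu_0}=z$.

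\begin{Lemma}\label{Lem.Towers}
Assume \eqref{Eq.Transitive}. There exist
\begin{itemize}
\item for each $\nu\ne\nu_0$, a polynomial $P_\nu$ over $\cO$ in the variables strictly preceding $w_\nu$,
\item for each leaf $i$, a polynomial $Q_i$ over $R$ in the variables of the path $[\nu_0,i]$,
\end{itemize}
each monic in its last variable, such that the sets
\[
Y_i=\big\{P_\nu=s\cdot w_\nu\ \text{ for all }\nu\in(\nu_0,i],\quad Q_i=0\big\}\subset U\times\C^{m_*+1}
\]
have the following properties.
\begin{enumerate}
\item The projection $Y_i\to V(f_i)\subset U\times\C_z$ is finite, and is an isomorphism over $s\neq0$.
\item For generic $u\in U_0$, the set $Y_i$ has $\deg f_i$ distinct points over $(0,u)$. For $j\neq i$, none of them agrees with a point of $Y_j$ in all their common coordinates.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf a.} We use induction on the level. Take a path $\nu_0,\dots,\nu_m=\nu$. Write $w_j=w_{\nu_j}$, and let $e_j$ be the cardinality of the orbit $\nu_j$. Assume that, for $1\le j\le m$, the polynomial $P_{\nu_j}$ is $w_{j-1}^{e_j/e_{j-1}}$ plus an $\cO$-combination of monomials $w_0^{a_0}\cdots w_{j-1}^{a_{j-1}}$ with all $a_k<e_{k+1}/e_k$.

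Then the relations $w_j=P_{\nu_j}/s$ express $w_j$ as a polynomial in $R[s^{-1}][z]$ of degree $e_j$, whose leading coefficient is a power of $s$. Call a monomial $w_0^{a_0}\cdots w_m^{a_m}$ \emph{standard} if $a_k<e_{k+1}/e_k$ for all $k<m$. There is exactly one standard monomial of each degree in $z$. So they form a basis of $R[s^{-1}][z]$ over $R[s^{-1}]$.

Regard each $\beta\in\nu$ as a polynomial in $s$ of degree $<m$. The second inductive assumption is:
\begin{itemize}
\item[$(*)$] The substitution $z=\beta+s^m\zeta$ sends $w_0,\dots,w_m$ into $\K[\zeta][[s]]$. Modulo $s$, the tuple $(w_0,\dots,w_{m-1})$ becomes a point $\omega(\beta)\in\K^m$, and $w_m$ becomes $a_\beta\zeta+b_\beta$ with $a_\beta\neq0$. The points $\omega(\beta)$, $\beta\in\nu$, are distinct.
\end{itemize}
For $m=0$ both assumptions are trivial.

\smallskip\noindent
{\bf b.} The $e_m$ points $\omega(\beta)$ solve the triangular system $P_{\nu_1}=\dots=P_{\nu_m}=0$, whose degree is $e_m$. Thus the standard monomials with $a_m=0$ are linearly independent as functions on these points. The group $G$ permutes the points transitively and fixes $\cO$. Therefore the values of these monomials at a single point $\omega(\beta)$ form an $\cO$-basis of the ring $\cO[\omega(\beta)]\subset\K$.

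Consequently, the reductions of all the standard monomials in $\K[\zeta]$ are independent over $\cO$. So, if $g\in R[s^{-1}][z]$ satisfies $g(\beta+s^m\zeta)\in\K[\zeta][[s]]$, then its coefficients in the standard basis belong to $R$.

\smallskip\noindent
{\bf c.} Take a leaf $i$ descending from $\nu$. Exactly $h=\deg f_i/e_m$ roots $\alpha=\sum\alpha_js^j$ of $f_i$ are congruent to $\beta$ modulo $s^m$. Hence, for some integer $c$,
\[
s^{-c}f_i(\beta+s^m\zeta)\equiv const\cdot\prod_{\alpha\equiv\beta}(\zeta-\alpha_m)\pmod s,\qquad 0\ne const\in\K.
\]
By part b, $s^{-c}f_i$ is an $R$-combination of standard monomials. Compare the degrees in $z$: the only monomial occurring with $a_m\ge h$ is $w_m^h$, and its coefficient is a power of $s$. The reduction has degree $h$ in $\zeta$, so this coefficient is $1$. If $m=m_*$, we define $Q_i$ to be this expansion of $s^{-c}f_i$.

\smallskip\noindent
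{\bf d.} Suppose $m<m_*$. Let $\nu'$ be a child of $\nu$, and choose $i$ descending from $\nu'$. The reduction of $s^{-c}f_i$ is a monic polynomial in $\cO[\omega(\beta)][w_m]$. By \eqref{Eq.Transitive} it has $|\nu'|/e_m$ distinct roots, all of the same multiplicity $k$. So it equals $P^k$, with $P\in\K[w_m]$ monic and square-free.

The coefficients of a monic $k$-th root are polynomials over $\mathbb Q$ in the coefficients of its $k$-th power. Therefore the coefficients of $P$ belong to $\cO[\omega(\beta)]$. Expanding them in the basis of part b, we get $P_{\nu'}$, of the form required in part a. By $G$-equivariance it does not depend on $\beta\in\nu$.

It remains to check $(*)$ for $\beta'=\beta+s^m\zeta_0\in\nu'$. The substitution $z=\beta+s^m\zeta$ turns $P_{\nu'}$ into a series $H(s,\zeta)\in\K[\zeta][[s]]$, and $\zeta_0$ is a simple root of $H(0,\zeta)$. Putting $\zeta=\zeta_0+s\zeta'$ we get
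\[
w_{\nu'}=H/s\equiv\di_\zeta H(0,\zeta_0)\cdot\zeta'+\di_sH(0,\zeta_0)\pmod s.
\]
Moreover, $\omega(\beta')=(\omega(\beta),a_\beta\zeta_0+b_\beta)$. These points are distinct, even when $\beta'$ runs over the union of all the children of $\nu$. This completes the induction.

\smallskip\noindent
{\bf e.} For generic $u$ the values of these points at $u$ remain distinct. By the count of degrees they are all the solutions of the corresponding triangular systems. Applied at the leaf $i$ (where $Q_i$ is linear), and at the last common vertex of $i$ and $j$, this gives part 2.

Over $s\neq0$ the equations of $Y_i$ express each $w_\nu$ as a function of $(s,u,z)$, and impose $f_i=0$. By $(*)$, the polynomial $\prod_{f_i(\alpha)=0}(T-w_\nu(\alpha))$ has coefficients in $R[s^{-1}]\cap\K[[s]]=R$. Thus the $w_\nu$ are bounded on $Y_i\smin V(s)$, locally over $U$. On $Y_i\cap V(s)$ they are bounded because the equations are monic. This gives part 1.
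\end{proof}

\section{Detecting fast loops and fast spheres by the covering data}
\subsection{The covering data}\label{Sec.Data}
In this subsection $X$ has arbitrary codimension. Let $\{\De_i=V(g_i)\}$ be the irreducible components of $\De$ of dimension $n-1$, with $g_i$ irreducible.
\begin{itemize}
\item Put $q_i=p-\sharp(X\cap\pi^{-1}(x))$, for generic $x\in\De_i$.
\item Factor $l.t.(g_i)=const\cdot\prod_kh_k^{m_{k,i}}$, where the $h_k$ are pairwise non-proportional irreducible forms. Put $D_k=V(h_k)\subset\P^{n-1}$.
\item Let $r(v)$ be the number of connected components of $M_v$, and $r_k$ its generic value on $D_k$.
\item Let $\De^{(j)}\subseteq\De$ be the set of points with at most $p-j$ preimages in $X$. Define
\begin{equation}\label{Eq.mu}
\mu(v):=r(v)-\chi(M_v)=r(v)-p+\sum_{j\ge1}\chi\big(\De^{(j)}\cap Ball_v\big).
\end{equation}
\end{itemize}
The second equality is the additivity of the Euler characteristic. The function $\mu$ is constant on the strata. It vanishes off $\P T_\De$, where $M_v$ consists of $p$ disjoint balls.

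\begin{Remark}
In \cite[\S3.1]{KM} the number $r_k$ is described in two ways: as above, and as the number of connected components of a punctured multi-germ of $Bl_oX$. The latter counts the orbits, on the components of $M_v$, of the monodromy around the exceptional divisor. We always use the former.
\end{Remark}

\begin{Lemma}\label{Lem.RH}
If $codim(v)=1$, then $M_v$ is homotopy equivalent to a graph, and $b_1(M_v)=\mu(v)$. For such $v\in D_k$ one has $\mu(v)=r_k-p+\sum_iq_im_{k,i}$. Thus \eqref{Eq.Main} holds for all $k$ iff $\mu$ vanishes on all the strata of codimension one.
\end{Lemma}
\begin{proof}
The first claim is Lemma \ref{Lem.Blocks}. For the second take $v\in D_k$ generic, and replace $Ball_v$ by a generic disc transverse to $D_k$, using (F2). The strict transform of $\De_i$ cuts on $\P^{n-1}$ the divisor $\sum_km_{k,i}D_k$. So the disc meets $\De_i$ in $m_{k,i}$ points. The strict transform of a germ of codimension $\ge2$ does not contain $D_k$. Hence these points are generic on $\De_i$, and the disc meets $\De$ nowhere else. Therefore $\chi(M_v)=p-\sum_iq_im_{k,i}$.
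\end{proof}

\subsection{Fast loop criterion for hypersurface germs}

\begin{Theorem}\label{Thm.Loops}
Let $X\subset(\C^{n+1},o)$ be a reduced hypersurface germ, $n\ge2$, with a convenient covering $\pi$. The following are equivalent.
\begin{enumerate}
\item $X$ has no fast loops.
\item $p>r_k-1+\sum_iq_i\cdot m_{k,i}$ for every $k$.
\item For a generic two-dimensional subspace $\cS\subseteq\C^n$, the surface $X\cap\pi^{-1}\cS$ has no fast loops.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Leftrightarrow(3)$ hold for germs of any codimension.
\end{Theorem}

The core of the proof is the following statement.

\begin{Proposition}\label{Prop.Purity}
Let $X$ be a reduced hypersurface germ and let $l\ge1$. Suppose all the blocks of $M_v$ are contractible whenever $codim(v)\le l$. Then all the blocks of $M_v$ are $l$-connected, for every $v\in\P^{n-1}$.
\end{Proposition}
\begin{proof}
One cannot apply Lemma \ref{Lem.Lefschetz} to $\cX$, as its generic Milnor fibre is disconnected. The same happens for $Bl_oX$ when $T_X$ is non-reduced. So we construct other spaces.
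\begin{itemize}
\item In Step 1 we deduce the condition \eqref{Eq.Transitive} from the assumption in codimension one.
\item In Steps 2 and 3 we assemble the sets $Y_i$ into spaces defined by few equations, and prove that their Milnor fibres are $l$-connected.
\item In Step 4 we glue an arbitrary block from these Milnor fibres.
\end{itemize}

\Step{1} Let $v=[1:0:\dots:0]$ and $d=n-1$. Write $X=V(f)$, for a square-free Weierstrass polynomial $f\in\C\{x_1,\dots,x_n\}[z]$ of degree $p$. Substitute $(x_1,\dots,x_n)=(t,tu)$ and $t=s^{p!}$. The base change does not affect the Milnor fibres. Factor the result into irreducible Weierstrass polynomials, $\prod_{i\in I}f_i$, with $f_i\in\C\{s,u\}[z]$.

The discriminant of this product vanishes only on $V(s)\cup\Ga$, where $\Ga$ is the pullback of the strict transform of $\De$. Thus $\Ga_0:=\Ga\cap V(s)$ is the germ of $\P T_\De$. After a linear change of $u=(u_1,u')$, choose an arbitrarily small polydisc $U=\D\times U'$, with $u_1\in\D$ and $(s,u')\in U'$, such that $\Ga$ stays away from $\di\D\times U'$.

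The roots of $f$ are bounded. Their monodromy around $V(s)$ is the $p!$-th power of a permutation, hence trivial. So they extend holomorphically across $V(s)\smin\Ga$, and their germs form an unramified covering $\cC\to U\smin\Ga$. As the $f_i$ are irreducible, the connected components of $\cC$ are the coverings $\cC_i$ formed by the roots of $f_i$. To get \eqref{Eq.Transitive} we must show that $\cC_i$ remains connected over $U_0\smin\Ga_0$.

Fix a generic $u'$, and put $\D_s=\D\times\{(s,u')\}$. The disc $\D_0$ meets $\Ga_0$ only on strata of codimension one, and transversally. Surround these points by small disjoint discs $\D^j\subset\D$. For $0<\eta\ll1$ the set $\Ga\cap\D_\eta$ lies inside the corresponding discs $\D^j_\eta$. Moreover, $\D_\eta$ does not lie over the branch locus of $\Ga\to U'$. By the Zariski--van Kampen theorem, $\pi_1(\D_\eta\smin\Ga)\to\pi_1(U\smin\Ga)$ is surjective. Hence $\cC_i$ is connected over $\D_\eta\smin\Ga$.

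The part of $V(f)$ over $\D^j_\eta$ is the Milnor fibre of a normal slice to a stratum of codimension one. By the assumption this curve has $H_1=0$. Then so does its normalization, which is therefore a disjoint union of discs. Thus each component of $\cC$ over $\D^j_\eta\smin\Ga$ has exactly one boundary circle. Removing such pieces cannot disconnect $\cC_i$. So $\cC_i$ is connected over $\D_\eta\smin\bigcup\D^j_\eta$. As $\eta\to0$, this set moves inside $U\smin\Ga$ to a subset of $U_0\smin\Ga_0$. This proves \eqref{Eq.Transitive}.

Denote by $M_i\subseteq M_v$ the Milnor fibre of $V(f_i)$ at the origin. We can assume $\D_\eta\subset Ball_v$, so we have also proved that $M_i$ is irreducible. Thus $\{M_i\}_{i\in I}$ are the irreducible components of $M_v$.

\Step{2} Take the tree $\cT$ and the sets $Y_i$ of Lemma \ref{Lem.Towers}. Regard $U_0$ as an open subset of $\P^{n-1}$. For $y_i\in Y_i$ over $(0,u)$, the Milnor fibre $F(Y_i,y_i)$ is a union of irreducible components of $M_u$, by (F1). It is non-empty, because all the components of $Y_i$ have dimension $\ge d+1$, while $Y_i\cap V(s)$ has dimension $d$.

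For $\varnothing\neq J\subseteq I$ let $\cT_J$ be the set of vertices of the paths $[\nu_0,i]$, $i\in J$. Define
\[
W_J=\bigcup_{i\in J}\tilde Y_i\subset U\times\C^{\cT_J},
\]
where $\tilde Y_i$ is given by the equations of $Y_i$, the variables off the path $[\nu_0,i]$ being free.

\smallskip
\emph{The set $W_J$ is defined by $|\cT_J|$ equations.} We use a classical trick: the union $V(g_0,\dots,g_a)\cup V(h_0,\dots,h_b)$ is the zero set of the $a+b+1$ coefficients of $(\sum g_j\lambda^j)(\sum h_j\lambda^j)$. Put $Z_i=V(Q_i)$ for a leaf. For any other vertex put
\[
Z_\nu=\bigcup_{\nu'}\big(V(P_{\nu'}-sw_{\nu'})\cap Z_{\nu'}\big),
\]
the union over the children of $\nu$ in $\cT_J$. If each $Z_{\nu'}$ is defined by $c_{\nu'}$ equations, then $Z_\nu$ is defined by $1+\sum c_{\nu'}$ equations. Hence $W_J=Z_{\nu_0}$ is defined by $|\cT_J|$ equations. So Lemma \ref{Lem.Lefschetz} applies to $W_J$, with our value of $d$.

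\smallskip
Let $y\in W_J$ lie over $(0,u)$. If $y\in\tilde Y_i$, denote its image in $Y_i$ by $y_i$. We claim:
\begin{equation}\label{Eq.FW}
F(W_J,y)\simeq\bigcup_{i:\ y\in\tilde Y_i}F(Y_i,y_i)\subseteq M_u.
\end{equation}
Compute the left side in a polydisc whose $u$-radius is much smaller than its $w$-radii. Forgetting all the $w_\nu$ except $z$ maps it onto the right side. The fibre over a point is a union of convex sets, one for each $F(Y_i,y_i)$ containing this point. Namely, the coordinates of the path $[\nu_0,i]$ take prescribed values, and the others run over discs. The prescribed value of $w_\nu$ is a function of $(s,u,z)$ that does not depend on $i$. So these convex sets have a common point, and the fibre is contractible. A subanalytic surjection of compact sets with contractible fibres is a homotopy equivalence, \cite{Smale}. This proves \eqref{Eq.FW}.

\Step{3} \emph{All the Milnor fibres of $W_J$ are $l$-connected.} We use induction on $|J|$. Suppose $y$ lies on $\tilde Y_i$ only for $i\in J'\subsetneq J$. Near $y$ the set $W_J$ is the product of $W_{J'}$ with an affine space, and the induction applies. It remains to consider the set $\Sigma_J=V(s)\cap\bigcap_{i\in J}\tilde Y_i$. Each variable belongs to some path, so $\Sigma_J$ is finite over $U_0$.

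We first prove connectedness, using part 2 of Lemma \ref{Lem.Towers}. If $|J|\ge2$, then $\Sigma_J$ has no points over a generic $u$. If $J=\{i\}$, then there are $\deg f_i$ points over a generic $u$. Their Milnor fibres are non-empty, and together they form $\deg f_i$ disjoint balls, so each one is a ball. In both cases the points with non-connected Milnor fibre form a set of dimension $<d$. By Lemma \ref{Lem.Lefschetz} this set is empty.

Hence the right side of \eqref{Eq.FW} is a block. By the assumption it is contractible if $codim(u)\le l$. So the points where the Milnor fibre is not $l$-connected form a subset of $\Sigma_J$ of dimension $<d-l$. By Lemma \ref{Lem.Lefschetz} again, there are no such points.

\smallskip
In particular, for $y_i\in Y_i$ and $y_j\in Y_j$ over the same point $(0,u)$:
\begin{equation}\label{Eq.Meet}
F(Y_i,y_i)\cap F(Y_j,y_j)\neq\varnothing\quad\Longleftrightarrow\quad y_i,y_j\text{ agree in their common coordinates.}
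\end{equation}
Here $\Rightarrow$ holds because $w_\nu$ is a function of $(s,u,z)$ for $s\ne0$. The direction $\Leftarrow$ is the connectedness of \eqref{Eq.FW} for $J=\{i,j\}$.

\Step{4} As $M_i$ is connected, $Y_i$ has just one point $o_i$ over the origin, and $M_i=F(Y_i,o_i)$. Take a block $M_J=\bigcup_{i\in J}M_i$. We prove that it is $l$-connected, by induction on $|J|$. Call a pair $i,i'$ \emph{disjoint} if $M_i\cap M_{i'}=\varnothing$.

Suppose $J$ contains no disjoint pair. By \eqref{Eq.Meet}, the points $o_i$ are the images of one point $y\in W_J$. Then $M_J\simeq F(W_J,y)$, and Step 3 applies.

Suppose $J$ contains a disjoint pair. We claim that some $M_j$, $j\in J$, meets all the others. Let $\nu$ be the last common vertex of the paths $[\nu_0,i]$, $i\in J$. Its children partition $J$ into at least two classes. As $M_J$ is connected, \eqref{Eq.Meet} shows that all the $o_i$ have the same coordinates along $[\nu_0,\nu]$. Denote their common projection by $\bar o$. By \eqref{Eq.Meet} again, a pair from different classes is never disjoint. So it suffices to find a class containing no disjoint pair.

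Assume, on the contrary, that the classes of two children $\nu',\nu''$ contain disjoint pairs $i,i'$ and $j,j'$, respectively. In the variables $u$ and $\{w_\lambda\}_{\lambda\in[\nu_0,\nu]}$ consider the set
\[
\{P_\lambda=0\ \text{ for }\lambda\in(\nu_0,\nu],\quad P_{\nu'}=P_{\nu''}=0\}.
\]
It contains $\bar o$, has dimension $\ge d-1$ at this point, and is finite over $U_0$. So it has a point $\bar y$, arbitrarily close to $\bar o$, over some $u$ with $codim(u)\le1$. The remaining equations are monic, hence $\bar y$ lifts to points of $Y_i,Y_{i'},Y_j,Y_{j'}$ with $s=0$.

Let $F_i,F_{i'},F_j,F_{j'}\subseteq M_u$ be the Milnor fibres at these points. They are connected, by Step 3. Each of $F_i,F_{i'}$ meets each of $F_j,F_{j'}$, by \eqref{Eq.Meet}. On the other hand, $M_i\cap M_{i'}=\varnothing$ means that $V(f_i,f_{i'})\subset V(s)$ near the origin. So $F_i\cap F_{i'}=\varnothing$, and similarly $F_j\cap F_{j'}=\varnothing$. By Mayer--Vietoris, the block $(F_i\sqcup F_{i'})\cup(F_j\sqcup F_{j'})$ has $H_1\neq0$. This contradicts the assumption of the proposition, and proves the claim.

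Finally, for a disjoint pair $i,i'\in J$ we have
\[
M_J=M_{J\smin i}\cup M_{J\smin i'},\qquad M_{J\smin i}\cap M_{J\smin i'}=M_{J\smin\{i,i'\}}.
\]
The three smaller unions contain a component that meets all the others. So they are blocks, and are $l$-connected by induction. By the theorems of van Kampen, Mayer--Vietoris and Hurewicz, $M_J$ is $l$-connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Loops}]
By Lemma \ref{Lem.RH}, condition (2) means that $M_v$ is homotopy equivalent to a forest whenever $codim(v)\le1$. So $(1)\Rightarrow(2)$, by Lemma \ref{Lem.Fast}.

A generic line $\P\cS$ meets every stratum of codimension $\le1$, transversally, and misses the other strata. By (F2), the Milnor fibres of the convenient covering $X\cap\pi^{-1}\cS\to\cS$ are homotopy equivalent to the $M_v$, $v\in\P\cS$. So $(2)\Leftrightarrow(3)$, again by Lemma \ref{Lem.Fast}.

Suppose $X$ is a hypersurface satisfying (2). By Lemma \ref{Lem.Blocks}, all the blocks are contractible when $codim(v)\le1$. By Proposition \ref{Prop.Purity}, the connected components of every $M_v$ are simply connected. Hence (1).
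\end{proof}

\subsubsection{An example: cyclic coverings}
Let $X=V(z^p-g(x_1,\dots,x_n))$, with $g\neq0$ and $ord(g)\ge p\ge2$. This includes all the reduced hypersurface germs of multiplicity two. Let $g_{red}$ be the product of the distinct irreducible factors of $g$.

\begin{Corollary}\label{Cor.Cyclic}
$X$ has no fast loops iff the form $l.t.(g_{red})$ is square-free.
\end{Corollary}
\begin{proof}
Each point of $\De=V(g_{red})$ has one preimage. So $q_i=p-1$ and $r_k=1$. Now \eqref{Eq.Main} reads $p>(p-1)\sum_im_{k,i}$, i.e. $\sum_im_{k,i}=1$.
\end{proof}
E.g., the germ $V(z^p-\sum x_i^{d_i})$, with $d_1\ge\dots\ge d_n\ge p$, has a fast loop iff $d_{n-1}>d_n$.

\begin{Remark}\label{Rem.Correction}
The genericity of $\cS$ in Theorem \ref{Thm.Loops} matters. By Corollary \ref{Cor.Cyclic}, the germ $X=V(z^2-x_1^3-x_2^2-x_3^2)$ has no fast loops. Its section by $\{x_3=0\}$ does have one. Here $M_{[1:0:0]}\simeq S^2$, and the fast loop of the section is an equator of this sphere.

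This germ satisfies the assumptions of Proposition 3.14 and Corollary 3.16 of \cite{KM}. Indeed, every smooth surface tangent to $\{x_3=0\}$ cuts $\De$ in an ordinary cusp. So those statements do not hold as formulated: what $X$ has is a fast $2$-sphere. The implication $(1)\Rightarrow(2)$ above is a substitute for them.
\end{Remark}

\subsection{The lowest dimension of a fast sphere}

\begin{Theorem}\label{Thm.Spheres}
Let $X$ be a reduced hypersurface germ with a convenient covering.
\begin{enumerate}
\item $X$ has no fast spheres iff $\mu\equiv0$.
\item Otherwise, let $l$ be the codimension of $\{\mu\neq0\}\subset\P^{n-1}$. Then $X$ has a fast $l$-sphere, and no fast spheres of smaller dimension. If $codim(v)=l$, then the components of $M_v$ are homotopy equivalent to bouquets of $l$-spheres, with $(-1)^{l-1}\mu(v)$ spheres in total.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $(C_j)$ be the statement that all the blocks of all the $M_v$ are $j$-connected. The statement $(C_0)$ holds by definition.

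Assume $(C_{j-1})$. By Lemma \ref{Lem.Blocks}, the blocks are contractible for $codim(v)<j$, and are bouquets of $j$-spheres for $codim(v)=j$. In the latter case $\mu(v)=(-1)^{j-1}b_j(M_v)$. Suppose $\mu$ vanishes on all the strata of codimension $j$. Then $H_j(M_v)=0$ there. By Lemma \ref{Lem.Blocks}, the blocks of these $M_v$ have $H_j=0$, so they are contractible. Proposition \ref{Prop.Purity} gives $(C_j)$.

Thus $\mu\equiv0$ implies $(C_j)$ for all $j$. Otherwise we get $(C_{l-1})$, and some $M_v$ has a component that is a non-trivial bouquet of $l$-spheres. Now apply Lemma \ref{Lem.Fast}.
\end{proof}

\subsubsection{An example: reduced tangent cones}
In this case the sheets are already separated on $Bl_oX$, and Lemma \ref{Lem.Lefschetz} suffices. So we can allow \emph{strictly complete intersections}, i.e. germs $X=V(f_1,\dots,f_c)$ for which $l.t.(f_1),\dots,l.t.(f_c)$ is a regular sequence. The next statement extends part 1 of \cite[Theorem 3.10]{KM} to all dimensions.

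\begin{Corollary}
Let $X$ be a strictly complete intersection with an isolated singularity, and let $\P T_X$ be reduced. If $\P T_X$ is smooth, then $X$ has no fast spheres. Otherwise the lowest dimension of a fast sphere is the codimension $l$ of $Sing(\P T_X)$ in $\P T_X$.
\end{Corollary}
\begin{proof}
The blowup $Bl_oX$ is locally a complete intersection, with the exceptional divisor $\P T_X$. Its Milnor fibres at the smooth points of $\P T_X$ are balls. By Lemma \ref{Lem.Lefschetz}, all its Milnor fibres are $(l-1)$-connected. Take a normal slice at a generic point of a component of $Sing(\P T_X)$ of codimension $l$. This is a smoothing of an $l$-dimensional isolated complete intersection singularity. Its Milnor fibre is a non-trivial bouquet of $l$-spheres, \cite{Hamm71}, \cite{Looijenga}. Now use \S\ref{Sec.Mv} and Lemma \ref{Lem.Fast}.
\end{proof}

\subsection{The criterion fails in codimension two}
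The idea is that the orthonormal $2$-frames in $\C^3$ form a complete intersection isomorphic to $SO_3(\C)$, which is not simply connected. Below, $a\cdot b$ denotes the standard complex bilinear form on $\C^3$.

Fix $n\ge3$ and the point $e=(0,\dots,0,1)\in\C^{n+2}$. Take cubic forms $\psi_2,\psi_3$ on $\C^{n+2}$, generic among those vanishing at $e$. Then take generic forms $\phi_1,\phi_2,\phi_3$ of degrees $3,5,7$. Put
\begin{gather*}
a=(x_1,x_2,x_3),\qquad b=(a\cdot a-\phi_1,\ \psi_2,\ \psi_3),\\
X=V(a\cdot b-\phi_2,\ \ b\cdot b-\phi_3)\subset(\C^{n+2},o).
\end{gather*}

\begin{Theorem}\label{Thm.Codim2}
The germ $X$ is an isolated complete intersection singularity of dimension $n$. For every convenient covering all the inequalities \eqref{Eq.Main} hold. Yet $X$ has a fast loop.
\end{Theorem}
\begin{proof}
The forms $\phi_2,\phi_3$ vary in linear systems with no base points off $o$. By Bertini's theorem, $X\smin o$ is smooth of dimension $n$.

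Substitute $x=t\xi$ and $b_1=t^3\beta$. Put
\[
A=(\xi_1,\xi_2,\xi_3),\quad B=(\beta,\psi_2(\xi),\psi_3(\xi)),\quad(\Phi_1,\Phi_2,\Phi_3)=(\beta+\phi_1(\xi),\phi_2(\xi),\phi_3(\xi)).
\]
We obtain the set $\fX\subset\C^{n+4}_{t,\xi,\beta}$ given by
\begin{equation}\label{Eq.Gram}
A\cdot A=t\Phi_1,\qquad A\cdot B=t\Phi_2,\qquad B\cdot B=t\Phi_3.
\end{equation}
The last equation is monic in $\beta$. Step 1 shows that $\fX_0=\fX\cap V(t)$ has dimension $n$, so no component of $\fX$ lies in $V(t)$. Thus $\fX$ is finite over $\fD$, and isomorphic to it over $t\neq0$. By (F1) and \eqref{Eq.Deformation}, we can compute the $M_v$ on $\fX$.

\Step{1} \emph{The inequalities hold.} The set $\Sigma=\{A\cdot A=A\cdot B=B\cdot B=0\}\subset\C^6$ consists of the pairs of multiples of one isotropic vector. Thus $\Sigma\smin0$ is smooth, of dimension three. Let $Z\subset\fX_0$ be its preimage under the map $(\xi,\beta)\mapsto(A,B)$.

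On $Z$ one has $\xi\notin\C e$, and at such points the values $\psi_2(\xi),\psi_3(\xi)$ can be varied freely. Hence, for generic $\psi_2,\psi_3$, this map is transverse to $\Sigma\smin0$. So $Z$ is smooth of dimension $n$. Its complement, $\fX_0\smin Z=\{A=B=0\}$, is a cone of dimension $\max(n-3,1)\le n-2$.

Near a point of $Z$ choose a constant isotropic vector $E$ such that $\lambda=A\cdot E$ and $\lambda'=B\cdot E$ do not both vanish. Suppose $\lambda\neq0$; the other case is symmetric. Put $\delta=\det(A,B,E)$. The Gram determinant of $A,B,E$ gives
\[
-\delta^2=\lambda'^2\,A\cdot A-2\lambda\lambda'\,A\cdot B+\lambda^2\,B\cdot B.
\]
So the last equation of \eqref{Eq.Gram} can be replaced by
\[
\delta^2=-t\,\Theta,\qquad\text{where}\quad\Theta=\lambda'^2\Phi_1-2\lambda\lambda'\Phi_2+\lambda^2\Phi_3.
\]
The functions $A\cdot A$, $A\cdot B$, $\delta$ define $\Sigma$ locally. They have independent differentials, because the vectors $A$ and $E\times A$ are independent. By transversality, the first two equations of \eqref{Eq.Gram} define a manifold on which $t,\delta$ are part of a coordinate system, and $Z=\{t=\delta=0\}$.

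Another choice of $E$ multiplies $\Theta|_Z$ by a unit. The manifold $Z$ does not depend on the $\phi_j$, and $\xi\ne0$ on it. By Bertini's theorem, the divisor of $\Theta$ on $Z$ is smooth and reduced. So $t,\delta,\Theta$ are part of a coordinate system wherever $\Theta=0$.

Therefore the Milnor fibre of $\fX$ at a point of $Z$ is two balls if $\Theta\neq0$, and one ball if $\Theta=0$. Thus $\mu=0$ off a subset of $\P^{n-1}$ of codimension $\ge2$. Lemma \ref{Lem.RH} gives \eqref{Eq.Main}.

\Step{2} \emph{There is a fast loop.} We construct a connected unramified double cover of $F(\fX,y_0)$, for $y_0=(0,e,0)$.

The matrix $\Phi=\left(\begin{smallmatrix}\Phi_1&\Phi_2\\\Phi_2&\Phi_3\end{smallmatrix}\right)$ is invertible near $y_0$. Choose a holomorphic matrix $g(\xi,\beta)$ with $g^T\Phi g=Id$, and put $(A',B')=(A,B)g$. Then \eqref{Eq.Gram} says that the Gram matrix of $A',B'$ is $t\cdot Id$. On $Z$ the vectors $A',B'$ are proportional, and $\Theta=0$ iff their ratio is $\pm\sqrt{-1}$.

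Identify $\C^3$ with the traceless $2\times2$ matrices, with the quadratic form $\det$. Fix the orthonormal pair $\sigma_1=\left(\begin{smallmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{smallmatrix}\right)$, $\sigma_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $h\in Mat_{2\times2}$ put
\[
s(h)=\det h,\qquad\kappa(h)=\big(h\sigma_1\,adj(h),\ h\sigma_2\,adj(h)\big)\in\C^6.
\]
The Gram matrix of $\kappa(h)$ is $s^2\cdot Id$. For $\eta\neq0$, the map $\kappa$ sends $\{s=\eta\}$ onto the set of pairs with the Gram matrix $\eta^2\cdot Id$. This is the unramified double cover $SL_2\to SO_3$. For a matrix $h=uw^T$ of rank one,
\[
\kappa(h)=\big(2\sqrt{-1}\,w_1w_2\cdot\hat u,\ -(w_1^2+w_2^2)\cdot\hat u\big),\qquad\hat u=u\,(u_2,-u_1).
\]
Hence $\kappa^{-1}(0)=0$, and the homogeneous map $\kappa$ is finite. Moreover, a point of $\Sigma\smin0$ whose ratio is not $\pm\sqrt{-1}$ has four preimages: there are two choices of $[w]\in\P^1$, and then two signs of $h$.

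Near the point $(e,0,0)$ define
\[
W=\{(\xi,\beta,h)\ |\ (A',B')=\kappa(h)\}\subset\C^{n+7}.
\]
This set is given by six equations, so Lemma \ref{Lem.Lefschetz} applies with $d=n$. Setting $t=s^2$ gives a finite map $W\to\fX$, with one point $y_0'$ over $y_0$. It induces unramified double covers $W\cap\{s=\eta\}\to\fX\cap\{t=\eta^2\}$. All the Milnor fibres of $W$ are non-empty, because $\dim W_0=n$ and all the components of $W$ have dimension $\ge n+1$.

Over a point of $Z\smin V(\Theta)$ there are four points of $W_0$. Their Milnor fibres together form a double cover of two balls, so each one is a ball. Hence the Milnor fibres of $W$ are connected off a set of dimension $<n$. By Lemma \ref{Lem.Lefschetz} they are all connected.

Thus $F(W,y'_0)\to F(\fX,y_0)$ is a connected double cover, and $\pi_1F(\fX,y_0)\neq1$. By Lemma \ref{Lem.Fast}, $X$ has a fast loop.
\end{proof}

\subsection{Arbitrary germs admit no computable criterion}
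Every finitely presented group is the fundamental group of the link of a complex singularity, \cite{KK}. The analogous statement for fast loops is elementary.

Let $K$ be a finite connected simplicial complex of pure dimension two, with $m$ vertices. Let $A_K\subset\C^m$ be the union of the coordinate $3$-planes corresponding to its triangles. Define the three-dimensional germ
\[
X_K=\{(x,z)\in A_K\times\C\ |\ x_1+\dots+x_m=z^2\}.
\]

\begin{Proposition}\label{Thm.Undecidable}
$X_K$ has a fast loop iff $\pi_1(K)\neq1$. Consequently, no algorithm decides whether a reduced three-dimensional germ, given by polynomial equations over $\mathbb Q$, has a fast loop.
\end{Proposition}
\begin{proof}
Here $\fD=\{(t,\xi,\zeta)\ |\ \xi\in A_K,\ \sum\xi_j=t\zeta^2\}$. Near a point with $\xi_j\neq0$, the set $A_K$ is a product with the $\xi_j$-axis, and the equation eliminates $\xi_j$. So the family $\fD\to\C_t$ is locally trivial there, and the Milnor fibre is contractible.

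At a point with $\xi=0$ and $\zeta\neq0$, the Milnor fibre is homotopy equivalent to $A_K\cap\{\sum\xi_j=1\}$. This is the union of the complex affine spans of the simplices of $K$. The spans are convex, and they intersect in the same pattern as the simplices. So their union is homotopy equivalent to $K$. The first claim follows from \eqref{Eq.Deformation} and Lemma \ref{Lem.Fast}.

From a finite presentation of a group one constructs, effectively, such a complex $K$ with this fundamental group. The triviality of a finitely presented group is undecidable, by the Adian--Rabin theorem, \cite{Rabin}.
\end{proof}
If $K$ is acyclic and not simply connected, then $X_K$ has a fast loop although $\mu\equiv0$. So part 1 of Theorem \ref{Thm.Spheres} does not extend to arbitrary germs either.

\end{document}
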